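\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{Absolutely continuous $C^1$ models for all infinite measure preserving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every conservative ergodic automorphism of an infinite $\sigma$-finite measure space is isomorphic to a $C^1$ diffeomorphism of a compact manifold with an absolutely continuous invariant measure. Any manifold of dimension at least three can be used. Thus, in this class, infinite ergodic theory has no obstruction to smooth realization, of entropy type or otherwise.
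\end{abstract}
\maketitle

\section{Introduction}

We solve the smooth realization problem for infinite invariant measures in the class of $C^1$ diffeomorphisms with an absolutely continuous invariant measure.

Let $T$ be an invertible measure preserving transformation of a standard $\sigma$-finite space $(X,\mu)$. A \textbf{model} of $T$ is a diffeomorphism $f$ of a compact manifold, together with a $\sigma$-finite invariant Borel measure $\mu_f$, such that $(f,\mu_f)$ is isomorphic to $(T,\mu)$. The model is \textbf{absolutely continuous} if $\mu_f$ is absolutely continuous with respect to volume. The question of which transformations have such models goes back to von Neumann \cite{vN}.

For a probability measure, Kushnirenko \cite{Ku} showed that finite entropy is necessary. Anosov and Katok \cite{AK} built smooth models for many transformations. General realization theorems were obtained by giving up differentiability \cite{LT} or compactness \cite{AOW}. A recent preprint \cite{OA} constructs a zero entropy transformation with no $C^\infty$ model preserving a positive smooth density.

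For an infinite measure the entropy obstruction disappears. Krengel \cite{Kr} proved that every conservative ergodic infinite measure preserving transformation has a finite generator, so it can be placed inside a smooth horseshoe. Hochman \cite{Ho} discusses this fact and shows that its analogue for $\ZZ^2$ actions is false. These models are carried by sets of zero volume. Absolutely continuous examples exist, for instance the type $\mathrm{II}_\infty$ circle diffeomorphisms of Katznelson \cite{Ka}, but we know of no published theorem realizing an arbitrary transformation. Two difficulties stand in the way.
\begin{itemize}
\item Bowen \cite{Bo} showed how to give a $C^1$ horseshoe positive area. However, a general process has correlations at all time scales, and the measure which it defines on the horseshoe is usually still singular.
\item One cannot simply realize an induced map and then slow it down. The induced map may have infinite entropy, and the partition by return times may have infinite entropy for every inducing set of finite measure \cite{AP}.
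\end{itemize}
We overcome both and obtain the following.

\begin{thm}\label{main}
Let $T$ be a conservative, ergodic, invertible measure preserving transformation of a standard $\sigma$-finite space $(X,\mu)$ with $\mu(X)=\infty$. Let $M$ be a compact manifold of dimension $d\ge3$. Then there are a $C^1$ diffeomorphism $f$ of $M$, equal to the identity outside a ball, and an $f$-invariant $\sigma$-finite measure $\mu_f\ll\mathrm{vol}$, such that $(M,\mu_f,f)$ is isomorphic to $(X,\mu,T)$.
\end{thm}

Nothing is assumed about the Krengel entropy of $T$ or about the rate at which its orbits return to a set of finite measure. The measure $\mu_f$ is equivalent to the volume on an invariant set of positive volume. We do not claim that this set is all of $M$, or that $f$ is smoother than $C^1$. Transformations of type $\mathrm{III}$ are not covered.

The main tool is a way of deforming a horseshoe so that a \emph{prescribed} process of large entropy becomes absolutely continuous. The deformation is found by a fixed point argument of Ky Fan's type \cite{Fa} combined with Ruelle's inequality \cite{Ru}. We also use a device of Allard \cite{Al} and of De Philippis and Rindler \cite{DR}, which turns a weak type estimate into a strong one by positivity. The passage to the limit through nested towers is in the spirit of \cite{AK}.

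Section \ref{prelim} fixes the terminology and ends with an outline of the method. Section \ref{horse} describes the deformed horseshoes. In Section \ref{induction} they are used in an inductive construction of a piecewise $C^1$ model for an induced map of $T$. Section \ref{diffeo} turns this model into a diffeomorphism and proves Theorem \ref{main}. The theorem on horseshoes is proved in the appendix.

\section{Preliminaries and an outline of the construction}\label{prelim}

The letter $C$ denotes constants which depend only on $d$. We fix a large integer $q_0=q_0(d)$ and put
\[
q_{n+1}=q_n^2,\qquad k_n=q_n^{10}.
\]
Inequalities between expressions in $q_n$ and $k_n$ are asserted for $q_0$ large enough. The norm of a measure is its total variation, and $\U_Q$ is normalized area on a square $Q$.

\subsection{Blocks of an infinite measure preserving transformation}
For background see \cite{Aa}. Under our assumptions $\mu$ is nonatomic and $T$ is aperiodic. Hence there is a set $B$ of positive finite measure whose return times are all at least $2k_0^3$. After multiplying $\mu$ by a constant, $\mu(B)=1$. Points of $B$ are called \emph{visits}. Fix finite partitions $\cP_n$ of $B$, with at most $2^n$ atoms, which together separate points.

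A finite interval of an orbit is \emph{$n$-heavy} if the proportion of visits in it exceeds $k_n^{-3}$. Let $Y_n$ be the union of the $n$-heavy intervals. The maximal ergodic inequality
\[
\mu\Big(\sup_{N\ge1}\frac1N\sum_{j<N}1_B\circ T^{\pm j}>s\Big)\le\frac1s
\]
gives $\mu(Y_n)\le2k_n^3<\mu(X)$. So almost every orbit meets $Y_n$ in finite maximal intervals. We call them \emph{$n$-blocks}.

\begin{lem}\label{blocks}
Let $J$ be an $n$-block containing $v$ visits.
\begin{enumerate}
\item[(i)] $v\ge1$ and $|J|\le2k_n^3v$.
\item[(ii)] The first $j$ points of $J$ contain at most $(j+1)k_n^{-3}$ visits, and so do the last $j$ points.
\item[(iii)] $J$ lies in an $(n+1)$-block. Two visits on one orbit lie in a common block of every large order.
\item[(iv)] If $n=0$ then $v=1$, and the visit is at distance $k_0^3-2$ from both ends of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
A minimal cover of $J$ by $n$-heavy intervals has multiplicity at most two, which gives (i). The point preceding $J$ lies in no $n$-heavy interval, and neither does the point following $J$. This gives (ii). Part (iii) holds because $k_n\uparrow\infty$. For (iv), a $0$-heavy interval cannot contain two visits.
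\end{proof}

\subsection{The length of a diffeomorphism}
Let $\cS$ be the set of $C^1$ maps $\id+\varphi$ of a Euclidean space with $|\varphi(0)|\le\frac12$ and $\|D\varphi\|_\infty\le\frac12$. These maps are diffeomorphisms. The \emph{length} $|g|$ of a diffeomorphism $g$ is the least number of factors in $\cS\cup\cS^{-1}$ whose product is $g$.

\begin{lem}\label{length}
\begin{enumerate}
\item[(i)] If $|g|\le m$ then $g^{\pm1}$ are $2^m$-Lipschitz and $1+|g(x)|\le2^m(1+|x|)$.
\item[(ii)] For every $N\ge1$, each $h\in\cS\cup\cS^{-1}$ is a product of $N$ maps $\id+\varphi$ with $|\varphi(0)|\le1/N$ and $\|D\varphi\|_\infty\le1/N$. The partial products send $x$ into the segment $[x,h(x)]$.
\item[(iii)] Let $m\ge1$. The following maps have length at most $Cm$: a $C^1$ shear $(x',x'')\mapsto(x'+\varphi(x''),x'')$ with $|\varphi(0)|+\|D\varphi\|_\infty\le2^m$; and a map acting on one coordinate by a $C^1$ diffeomorphism $\theta$ with $|\theta(0)|\le2^m$ and $2^{-m}\le\theta'\le2^m$.
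\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is checked on one factor. For (ii), if $h=\id+\varphi$, put $h_j=\id+\frac jN\varphi$ and use the maps $h_{j+1}h_j^{-1}$ or their inverses. A shear as in (iii) is conjugated into $\cS$ by multiplying $x'$ by $2^{-m-1}$. This scaling has length $m+1$. Finally, $\theta$ is a translation composed with the $2m$ maps $\theta_{j+1}\theta_j^{-1}\in\cS$, where $\theta_j(z)=\int_0^z(\theta')^{j/2m}$.
\end{proof}

\subsection{The cross-section}
Start from $[0,1]$ and, at step $j\ge1$, remove from each remaining interval its open middle part of relative length $4^{-j}$. The intervals of level $j$ have length at least $2^{-j-1}$ and mutual distances at least $8^{-j}$. Let $Z\subset\RR^{d-2}$ be the $(d-2)$-nd power of the resulting Cantor set. It has positive volume. We identify $Z$ with $\Lambda^{\mathbb N}$, where $\Lambda=\{0,1\}^{d-2}$. Normalized volume on $Z$ is then the uniform Bernoulli measure $\zeta$. Replacing a prefix by another prefix of the same length is a translation.

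Put $S=[-1,1]^2$ and $\Omega=S\times Z\subset\RR^d$. On $\Omega$ we use the metric
\[
\dist\big((y,z),(y',z')\big)=\max\big(|y-y'|,2^{-j}\big),
\]
where $j\ge1$ is the first index at which $z$ and $z'$ differ.

\begin{defn}
An \emph{elementary map of cost at most $m$} is a map $(y,\beta z)\mapsto(\gamma(y),\beta'z)$, where $\gamma$ is a diffeomorphism of $\RR^2$ with $|\gamma|\le m$, and $\beta,\beta'$ are fixed words of length at most $m$. It is a \emph{transition} if $\beta$ and $\beta'$ have equal length. It is a \emph{chart} if $\beta$ is empty and $\gamma(S)\subset S$.
\end{defn}

\subsection{The method of construction}
We shall embed a subset $B_\infty\subset B$ in $\Omega$, with an absolutely continuous image measure, so that the induced map acts by countably many transitions. The cost of a transition will be small compared with the corresponding return time. There is then enough time to perform it by many $C^1$-small steps.

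The embedding is built in stages. At stage $n$, each type of $n$-block has its own copy of $\Omega$, and charts send this copy to the positions of the visits in the block. At the next stage we must pass from one $n$-block to the next in the order dictated by $T$. We write this order as a process of large entropy and put the process on a horseshoe. The horseshoe is then deformed so that the process is nearly uniformly distributed on small squares. This allows us to pack these squares into the old copies of $\Omega$ while hardly changing the measure.

\section{Horseshoes carrying a prescribed process}\label{horse}

Let $q$ be a large integer, $\lambda=q+1$ and $c_i=(i-\frac{q+1}2)/q$ for $1\le i\le q$. Let $\mathcal B_q$ be the set of maps $\psi=(\psi^1,\psi^2):\RR^2\to\RR^2$ with $\Lip\psi\le q^{-1/2}$ and $\|\psi\|_\infty\le q^{-3}$. For $\psi\in\mathcal B_q$ put
\[
A_i=A_i^0\circ(\id+\psi),\qquad A^0_i(x,y)=\big(\lambda(x-c_i),\ c_i+y/\lambda\big).
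\]
The maps $A_i^{\pm1}$ are $3q$-Lipschitz. Let $\sigma$ be the shift on $\Sigma=\{1,\dots,q\}^\ZZ$.

\begin{lem}\label{coding}
There is a map $\pi=\pi_\psi:\Sigma\to[-\frac34,\frac34]^2$ with $A_{\omega_0}\pi(\omega)=\pi(\sigma\omega)$, such that for $n\ge1$:
\begin{enumerate}
\item[(i)] if $\omega,\omega'$ agree on $[-n,n]$, then $|\pi\omega-\pi\omega'|\le4\cdot2^{-n}$;
\item[(ii)] if $|\pi\omega-\pi\omega'|\le2^{-qn}$, then $\omega,\omega'$ agree on $[-n,n]$.
\end{enumerate}
Moreover $|\pi_\psi-\pi_{\psi'}|\le4\sup_S|\psi-\psi'|$.
\end{lem}

\begin{proof}
A sequence $(x_j,y_j)$ satisfies $A_{\omega_j}(x_j,y_j)=(x_{j+1},y_{j+1})$ if and only if
\[
x_j=c_{\omega_j}+x_{j+1}/\lambda-\psi^1(x_j,y_j),\qquad y_{j+1}=c_{\omega_j}+\big(y_j+\psi^2(x_j,y_j)\big)/\lambda .
\]
The right hand sides define a contraction of $\ell^\infty$ with ratio at most $\frac12$, which only couples neighbouring indices. Let $\pi(\omega)$ be the entry $(x_0,y_0)$ of its fixed point. This gives (i) and the last assertion. For $\psi=0$ the coordinates are less than $\frac12$ in absolute value, so in general they are less than $\frac12+2q^{-3}$.

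If $\omega_0\ne\omega'_0$, then $|x_0-x_0'|\ge\frac1q-\frac1\lambda-3q^{-3}\ge\frac1{2q^2}$. Likewise $|y_0-y_0'|\ge\frac1{2q^2}$ if $\omega_{-1}\ne\omega'_{-1}$. Iterating forward or backward to the first disagreement shows that a disagreement in $[-n,n]$ forces $|\pi\omega-\pi\omega'|\ge(3q)^{-n}/2q^2>2^{-qn}$.
\end{proof}

\begin{thm}\label{fat}
Let $q$ be large and let $P$ be an ergodic invariant probability on $\Sigma$ with entropy at least $\log\lambda-2q^{-1}\log q$. Then there is $\psi\in\mathcal B_q$ such that $\nu=(\pi_\psi)_*P$ is absolutely continuous, and
\[
\sum_Q\big\|\nu|_Q-\nu(Q)\U_Q\big\|\le q^{-1/3}
\]
for every family of disjoint half-open dyadic squares $Q$ of side at most $q^{-6}$.
\end{thm}

We defer the proof to the appendix. The essential point is that neither the bounds on $\psi$ nor the error $q^{-1/3}$ depend on $P$.

\section{A piecewise $C^1$ model of an induced map}\label{induction}

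\subsection{The stages}
A \emph{stage of order $n$} consists of the following data.
\begin{enumerate}
\item[(S1)] A finite alphabet $\cA_n$ and a measurable assignment of letters to some of the $n$-blocks. A letter $a$ determines the length of its block, the positions of its $v(a)$ visits and their atoms in $\cP_n$. It also determines a nonempty set of these visits, called \emph{marks}, which lie at distance at least $k_n^2v(a)$ from both ends of the block. At most $2^{k_nv}$ letters have $v(a)=v$.
\item[(S2)] For the $i$-th mark of $a$, a chart $G_{a,i}$ of cost at most $m(a):=k_nv(a)$, whose prefix has length $n$, and whose image $G_{a,i}\Omega$ has diameter at most $3\cdot2^{-n}$.
\item[(S3)] For each two consecutive marks $i,i+1$ of a letter $a$, a \emph{type} $\tau$. A type comes with integers $m(\tau),t(\tau)$ and a transition $g_\tau$ of cost at most $m(\tau)$. The two marks are $t(\tau)$ steps apart, and $G_{a,i+1}=g_\tau G_{a,i}$.
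\end{enumerate}
Let $B_n\subset B$ be the set of all marks. If $x$ is the $i$-th mark of a block with letter $a$, put $D_n(x)=G_{a,i}\Omega$. Let $\out_n(x)$ be the type of the pair of marks beginning at $x$, or the letter $a$ if $x$ is the last mark. Let $\inn_n(x)$ be the type of the pair ending at $x$, or $a$ if $x$ is the first mark. We require:
\begin{enumerate}
\item[(S4)] If $\dist(D_n(x),D_n(x'))<2^{-m(\out_n(x))}$ then $\out_n(x')=\out_n(x)$. The same holds with $\inn_n$ in place of $\out_n$.
\end{enumerate}
Let $w(a)$ be the measure of the set of first points of the blocks with letter $a$. The measure of the stage is
\[
\fm_n=\sum_{a\in\cA_n}w(a)\sum_i(G_{a,i})_*(\U_S\times\zeta).
\]
It is absolutely continuous and has mass $\mu(B_n)$.

By Lemma \ref{blocks}(iv) there is a stage of order $0$ with one letter, one mark and the identity chart. For it $B_0=B$.

\begin{prop}\label{step}
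Every stage of order $n$ is followed by a stage of order $n+1$ with these properties.
\begin{enumerate}
\item[(a)] $B_{n+1}\subset B_n$ and $\mu(B_n\setminus B_{n+1})\le5k_n^{-2}$. The set $B_{n+1}$ contains all or none of the marks of any $n$-block, and $D_{n+1}(x)\subset D_n(x)$ on $B_{n+1}$.
\item[(b)] Consecutive marks of one $n$-block keep their type. There are finitely many new types, and they satisfy $t(\tau)\ge k_n^2$ and $m(\tau)\le2q_n^{-4}t(\tau)$.
\item[(c)] $\|\fm_{n+1}-\fm_n\|\le Cq_n^{-1/3}$.
\end{enumerate}
\end{prop}

\subsection{The construction}
In the rest of this subsection and in the next one, $q=q_n$ and $k=k_n$. Thus $k_{n+1}=k^2$.

\medskip\noindent\textbf{Choice of the words.}
Let $J$ be an $(n+1)$-block with $v$ visits. An $n$-block in $J$ is \emph{kept} if it carries a letter and is at distance at least $k^4v$ from both ends of $J$. By Lemma \ref{blocks}(i), an $n$-block which is closer to an end lies among the first or the last $(k^4+2k^3)v$ points of $J$. By Lemma \ref{blocks}(ii), these points contain at most $4k^{-2}v$ visits. Since $\mu$ is invariant, all such visits together have measure at most $4k^{-2}$.

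Discard the $(n+1)$-blocks with no kept block. Discard also those with $v>v_{\max}$, where $v_{\max}$ is so large that their visits have measure at most $k^{-2}$. Let $B_{n+1}$ be the set of marks of the kept blocks in the remaining $(n+1)$-blocks. Then $\mu(B_n\setminus B_{n+1})\le5k^{-2}$.

The \emph{word} $W$ of a remaining block records its length, the positions of its $v(W)$ visits, their atoms in $\cP_{n+1}$, and the positions and letters $a_1,\dots,a_r$ of its kept blocks. Let $w(W)$ be the measure of the set of first points of the blocks with word $W$. We ignore words with $w(W)=0$. There are finitely many words, and $\sum_Wv(W)w(W)\le1$. The number of words with $v(W)=v$ is at most
\[
2k^6v\cdot\binom{2k^6v}{v}\cdot2^{(n+1)v}\cdot4^v\cdot2^{kv}\le2^{2kv}.
\]
Here $4^v$ accounts for the first and last visits of the kept blocks.

For $a\in\cA_n$ let $w'(a)=\sum_Ww(W)\#\{j:a_j=a\}\le w(a)$. An \emph{item} is a word, or a letter with $w'(a)>0$. For a word we put $w'(W)=w(W)$. For every item $\alpha$ we put $u(\alpha)=kv(\alpha)$.

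\medskip\noindent\textbf{Choice of the process.}
Give the letters distinct binary names $\bar a$ of length $u(a)$, and the words distinct binary names $\bar W$ of length $2u(W)$. In a word $W$, let $t_j$ be the distance from the last mark of $a_j$ to the first mark of $a_{j+1}$, and let $\bar t_j$ be its binary expansion. The \emph{code} of $W$ is the string
\[
[\,\bar W\,]\ (\,\bar a_1\,)\ \bar t_1\ (\,\bar a_2\,)\ \bar t_2\ \cdots\ (\,\bar a_r\,)
\]
in six \emph{control symbols}, namely two digits and four brackets. We have $\sum t_j\le2k^6v(W)$ and $r\le v(W)$. Concavity gives $\sum\log_2t_j\le v(W)\log_2(2k^6)$, so the code has length at most $4u(W)$.

Regard the control symbols as six elements of $\{1,\dots,q\}$. After each control symbol insert $q-1$ symbols, chosen independently and uniformly among the other $q-6$. Concatenate such expanded codes of independent words, chosen with probabilities proportional to $w(W)$. Let $P$ be the corresponding invariant measure on $\Sigma$, normalized so that an expanded code of $W$ begins at $0$ on a set of measure $w(W)$. Its total mass is at most $4qk$.

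The measure $P$ is ergodic, being a tower over a Bernoulli scheme. After normalization its entropy is at least
\[
(1-q^{-1})\log(q-6)\ge\log\lambda-2q^{-1}\log q .
\]
Apply Theorem \ref{fat} to the normalized measure. We obtain $\psi$, $A_i$ and $\pi$, and we put $\nu=\pi_*P$. From now on all sequences belong to the support $\Sigma'$ of $P$.

\medskip\noindent\textbf{Choice of the reading times.}
The \emph{field} of an item $\alpha$ is the part of a sequence from the opening bracket of its name to the closing bracket. Its length lies between $qu(\alpha)$ and $3qu(\alpha)$. For $0\le i<qu(\alpha)$, let $E(\alpha,i)$ be the set of sequences in which a field of $\alpha$ begins at $-i$. These sets are pairwise disjoint and $P(E(\alpha,i))=w'(\alpha)$. Membership in $E(\alpha,i)$ is decided by the coordinates in $[-3qu(\alpha),3qu(\alpha)]$. Put
\[
\delta(a)=2^{-q^3u(a)},\qquad\delta(W)=2^{-q^5u(W)} .
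\]
Let $\cQ(\alpha,i)$ be the family of dyadic squares of side $\delta(\alpha)$ which meet $\pi E(\alpha,i)$ in positive $\nu$-measure. By Lemma \ref{coding}(ii), such a square $Q$ satisfies $Q\cap\pi\Sigma'\subset\pi E(\alpha,i)$. Hence all these squares, for all $\alpha$ and $i$, are pairwise disjoint. By Theorem \ref{fat}, the numbers
\[
\epsilon(\alpha,i)=\sum_{Q\in\cQ(\alpha,i)}\big\|\nu|_Q-\nu(Q)\U_Q\big\|
\]
have sum at most $4qk\cdot q^{-1/3}$.

For each $\alpha$ choose the $i$ which minimizes $\epsilon(\alpha,i)$, and drop $i$ from the notation. There were $qkv(\alpha)$ choices, so
\begin{equation}\label{err}
\sum_\alpha v(\alpha)\epsilon(\alpha)\le4q^{-1/3}.
\end{equation}
Also $\sum_{Q\in\cQ(\alpha)}\nu(Q)=w'(\alpha)$. For a square $Q$, let $Q^\pm$ be the closed concentric squares whose sides are $1\pm q^{-1}$ times that of $Q$.

\medskip\noindent\textbf{Choice of the packing.}
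Let $a$ be a letter which is an item, and write $\delta=\delta(a)$. To each cylinder of radius $2q^3u(a)$ which meets $E(a)$, assign a square of $\cQ(a)$ which meets its image under $\pi$. This defines $Q(\omega)\in\cQ(a)$ for $\omega\in E(a)$.

The image of such a cylinder has diameter at most $4\delta^2\le\delta/4q$. Therefore the disc of radius $\delta/4q$ about $\pi\omega$ lies in $Q(\omega)^+$, and $Q(\omega)=Q$ whenever $\pi\omega\in Q^-$. Let $\nu^Q$ be the image under $\pi$ of the restriction of $P$ to $\{\omega\in E(a):Q(\omega)=Q\}$. Then
\[
\sum_{Q\in\cQ(a)}\|\nu^Q-\nu|_Q\|\le2\sum_{Q\in\cQ(a)}\nu(Q\setminus Q^-)\le2\epsilon(a)+4w'(a)/q .
\]

There are at most $4\delta^{-2}$ squares in $\cQ(a)$. So we can choose vertical strips in $S$, one for each $Q\in\cQ(a)$, of widths $2(1-q^{-1})\nu(Q)/w'(a)+\delta^3$ and at mutual distances at least $\delta^3$. Let $L_Q$ be the affine map with positive diagonal linear part which takes $Q^+$ onto its strip. Then
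\begin{equation}\label{LQ}
|L_Q|\le Cq^3u(a),\qquad\Lip L_Q\le4\delta^{-1},\qquad\Lip L_Q^{-1}\le2\delta^{-2}.
\end{equation}
The measure $\sum_Q\nu(Q)(L_Q)_*\U_Q$ has mass $w'(a)$ and is at most $(1+4/q)w'(a)\U_S$. Consequently
\begin{equation}\label{pack}
\Big\|\sum_{Q\in\cQ(a)}(L_Q)_*\nu^Q-w'(a)\U_S\Big\|\le3\epsilon(a)+12w'(a)/q .
\end{equation}

\medskip\noindent\textbf{Choice of a $C^1$ horseshoe.}
Let $W$ be a word with letters $a_1,\dots,a_r$, and let $\omega\in E(W)$. The fields of $a_1,\dots,a_r$ in the code around the origin give times $0<n_1<\dots<n_r\le4qu(W)$ with $\sigma^{n_j}\omega\in E(a_j)$. These times depend only on $W$.

For $Q\in\cQ(W)$ choose $\omega^Q$ with $\pi\omega^Q\in Q$. By Lemma \ref{coding}(ii), all possible choices agree on $[-3q^3u(W),3q^3u(W)]$. Hence the following do not depend on the choice:
\[
Q_j=Q(\sigma^{n_j}\omega^Q)\in\cQ(a_j),\qquad A_{Q,j}=A_{\omega^Q_{n_j-1}}\circ\dots\circ A_{\omega^Q_0}.
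\]

We use the following theorem \cite[\S6.6.1]{EG}. A Lipschitz function agrees, outside a set of arbitrarily small Lebesgue measure, with a $C^1$ function whose gradient is at most a dimensional constant times the original Lipschitz constant. The two functions are then also uniformly close. Let $\tilde\psi$ be such an approximation of $\psi$, and define $\tilde A_i$ and $\tilde A_{Q,j}$ using $\tilde\psi$. Then $\id+\tilde\psi\in\cS$ and $|\tilde A_i|\le q$.

There are finitely many pairs $(Q,j)$, the map $A_{Q,j}$ is $(3q)^{4qu(W)}$-Lipschitz, and $\nu$ is absolutely continuous. So a good enough approximation satisfies
\begin{gather}
\big|\tilde A_{Q,j}(y)-\pi(\sigma^{n_j}\omega^Q)\big|\le2^{-7q^4u(W)}\quad(y\in Q),\label{near}\\
\nu\{y\in Q:\tilde A_{Q,j}(y)\ne A_{Q,j}(y)\}\le\nu(Q)/q.\label{same}
\end{gather}
In particular $\tilde A_{Q,j}(Q)\subset Q_j^+$.

\medskip\noindent\textbf{The new letters and charts.}
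The letters of $\cA_{n+1}$ are the triples $b=(W,Q,\xi)$ with $Q\in\cQ(W)$ and $\xi\in\Lambda$. As $\mu$ is nonatomic, we can distribute these letters among the blocks with word $W$ so that $w(b)=\nu(Q)/|\Lambda|$. The marks of $b$ are the marks of its kept blocks. The number of new letters with $v$ visits is at most $2^{2kv}\cdot4\cdot2^{2q^5kv}|\Lambda|\le2^{k^2v}$. So (S1) holds.

Let $N_Q$ be the map of $S$ onto $Q^-$ given by a homothety and a translation. Put
\[
H_{Q,j}=L_{Q_j}\circ\tilde A_{Q,j}\circ N_Q:\ S\to S .
\]
To the $i$-th mark of the $j$-th kept block of $b$ we give the chart
\[
(y,z)\mapsto G_{a_j,i}\big(H_{Q,j}(y),\xi z\big).
\]
Its image lies in $G_{a_j,i}\Omega$, which completes (a). Its cost is at most $q^6u(W)\le m(b)$, since $m(b)=q^{10}u(W)$. By \eqref{LQ} and \eqref{near}, the planar part of its image has diameter at most
\[
2^{u(a_j)}\cdot4\delta(a_j)^{-1}\cdot2\cdot2^{-7q^4u(W)}\le2^{-n-1}.
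\]
So (S2) holds.

\medskip\noindent\textbf{The new types.}
Consecutive marks of one kept block retain their type. The last mark of $a_j$ and the first mark of $a_{j+1}$ receive the new type
\[
\tau=\big(a_j,\ Q_j,\ t_j,\ a_{j+1},\ Q_{j+1},\ \omega^Q_{n_j}\cdots\omega^Q_{n_{j+1}-1}\big).
\]
Types created at different stages are regarded as different. Put
\[
t(\tau)=t_j,\qquad u(\tau)=u(a_j)+u(a_{j+1})+\lceil\log_2t_j\rceil,\qquad m(\tau)=q^6u(\tau),
\]
and
\[
g_\tau=G_{a_{j+1},\mathrm{first}}\circ\Big(L_{Q_{j+1}}\tilde A_{\omega^Q_{n_{j+1}-1}}\cdots\tilde A_{\omega^Q_{n_j}}L_{Q_j}^{-1}\times\id\Big)\circ G_{a_j,\mathrm{last}}^{-1}.
\]
This transition depends only on $\tau$ and intertwines the two new charts. Since $n_{j+1}-n_j\le2qu(\tau)$, its cost is at most $m(\tau)$. So (S3) holds.

By (S1) at order $n$ we have $t_j\ge k(u(a_j)+u(a_{j+1}))\ge2k^2$. Hence $u(\tau)\le2t_j/k$, and (b) follows. We also note that $u(\tau)\le2u(W)$.

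\subsection{Completion of the proof of Proposition \ref{step}}

\begin{lem}
The new stage satisfies \textup{(S4)}.
\end{lem}

\begin{proof}
Suppose that $\dist(D_{n+1}(x),D_{n+1}(x'))<2^{-m}$, where $m=m(\out_{n+1}(x))$. If $\out_n(x)$ is a type, then it equals $\out_{n+1}(x)$, and the conclusion follows from (S4) at order $n$.

Otherwise $x$ is the last mark of the $j$-th kept block, with letter $a=a_j$, in a block with letter $(W,Q,\xi)$. Since $m\ge m(a)$, (S4) at order $n$ shows that $x'$ is also the last mark of a block with letter $a$. We use primes for the data of $x'$.

Define the \emph{record} of $x$ and a number $u$ as follows. If $j<r$, the record is the new type $\tau=\out_{n+1}(x)$, and $u=u(\tau)$. If $j=r$, the record is the pair $(W,\ \omega^Q_0\cdots\omega^Q_{n_r-1})$, and $u=u(W)$. In both cases
\[
u(a)\le u\le2u(W),\qquad m\ge q^6u .
\]
The record can be read from the coordinates of $\sigma^{n_j}\omega^Q$ in $[-R,R]$, where $R=3q^3u$. Indeed, this window shows whether the field of $a$ is followed by the symbol $[$. If it is, the window contains the whole code of $W$. If not, it contains $\bar t_j$, the next field, and the coordinates which determine $Q_j$ and $Q_{j+1}$.

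Apply the inverse of $G_{a,\mathrm{last}}$. We find that $H_{Q,j}S$ and $H_{Q',j'}S$ are at distance less than $2^{u(a)-m}<\delta(a)^3$. They therefore lie in the same strip, so $Q_j=Q'_{j'}$. By \eqref{LQ},
\begin{equation}\label{close}
\dist\big(\tilde A_{Q,j}Q^-,\ \tilde A_{Q',j'}Q'^-\big)\le2\delta(a)^{-2}2^{u(a)-m}\le2^{-qR-2}.
\end{equation}
The bound in \eqref{near} is at most $2^{-qR-2}$ for $x$, and at most $2^{-qR'-2}$ for $x'$. Hence
\[
\big|\pi(\sigma^{n_j}\omega^Q)-\pi(\sigma^{n'_{j'}}\omega^{Q'})\big|\le2^{-q\min(R,R')}.
\]
By Lemma \ref{coding}(ii) the two sequences agree on the smaller of the two windows. So $x$ and $x'$ have the same record. If $j<r$ we are done.

If $j=r$, then $W'=W$ and $\tilde A_{Q,r}=\tilde A_{Q',r}$. This map has length at most $4q^2u(W)$, while now $m=q^{10}u(W)$. The first inequality in \eqref{close} gives $\dist(Q^-,Q'^-)<\delta(W)/q$, so $Q=Q'$. Finally $\xi=\xi'$, because $\xi$ is the digit of index $n+1\le m$ on $D_{n+1}(x)$. Thus $x'$ is the last mark of the same new letter.

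For $\inn_{n+1}$ the proof is identical, with first marks in place of last marks. The record is the type joining $a_{j-1}$ to $a_j$ if $j>1$, and it is $(W,\ \omega_0^Q\cdots\omega^Q_{n_1-1})$ if $j=1$.
\end{proof}

\begin{lem}
The new stage satisfies \textup{(c)}.
\end{lem}

\begin{proof}
Summing over $\xi$ gives $\fm_{n+1}=\sum_a\sum_i(G_{a,i})_*(\rho_a\times\zeta)$, where
\[
\rho_a=\sum_{(W,j):\,a_j=a}\ \sum_{Q\in\cQ(W)}\nu(Q)\,(L_{Q_j}\tilde A_{Q,j})_*\U_{Q^-}.
\]
Let $\rho_a^0$ be the same double sum with the terms $(L_{Q_j}A_{Q,j})_*(\nu|_Q)$. By \eqref{same} and the bound $\|\U_Q-\U_{Q^-}\|\le4/q$,
\[
\|\rho_a-\rho^0_a\|\le\sum_{(W,j):\,a_j=a}\big(\epsilon(W)+6w(W)/q\big).
\]

The set $E(a)$ is the disjoint union of the sets $\sigma^{n_j}E(W)$ over the pairs $(W,j)$ with $a_j=a$. Also $A_{Q,j}\pi=\pi\sigma^{n_j}$ on $\Sigma'\cap\pi^{-1}Q$. By the invariance of $P$,
\[
\rho_a^0=\sum_{Q\in\cQ(a)}(L_Q)_*\nu^Q ,
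\]
so \eqref{pack} applies to $\rho_a^0$. The letter $a$ has at most $v(a)$ marks, and $\sum_jv(a_j)\le v(W)$. Therefore \eqref{err} gives
\[
\Big\|\fm_{n+1}-\sum_aw'(a)\sum_i(G_{a,i})_*(\U_S\times\zeta)\Big\|\le3\sum_\alpha v(\alpha)\epsilon(\alpha)+\frac{18}q\le Cq^{-1/3}.
\]
The measure subtracted here differs from $\fm_n$ by $\mu(B_n\setminus B_{n+1})\le5k^{-2}$.
\end{proof}

\subsection{The limit}
Construct all the stages and put $B_\infty=\bigcap_nB_n$. By (a), $\mu(B_\infty)>0$. Let $\hat T$ be the map induced by $T$ on $B_\infty$. Null sets are removed without comment.

Let $x\in B_\infty$. By Lemma \ref{blocks}(iii), $x$ and $\hat Tx$ are consecutive marks of one $n$-block for all large $n$. By (b) their type does not depend on $n$. Call it $\tau(x)$. Thus $\hat Tx=T^{t(\tau(x))}x$. The compact sets $D_n(x)$ decrease to a point, which we call $p(x)$. Put $K_\tau=\{p(x):\tau(x)=\tau\}$.

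\begin{thm}\label{induced}
The map $p:B_\infty\to\Omega$ is measurable and injective, and $p_*(\mu|_{B_\infty})$ is absolutely continuous. We have $p(\hat Tx)=g_{\tau(x)}p(x)$. For $\tau'\ne\tau$,
\begin{equation}\label{sep}
\dist(K_\tau,K_{\tau'})\ge2^{-m(\tau)},\qquad\dist(g_\tau K_\tau,g_{\tau'}K_{\tau'})\ge2^{-m(\tau)}.
\end{equation}
\end{thm}

\begin{proof}
Measurability is clear. The relation with $g_\tau$ follows from (S3), and \eqref{sep} follows from (S4), both applied at a large order.

By (c), $\fm_n$ converges in norm to an absolutely continuous measure. For each mark $(a,i)$, the measure $\fm_n$ places mass $w(a)$ in $G_{a,i}\Omega$. The visits in $B_n$ which correspond to this mark also have measure $w(a)$, and $p$ maps those in $B_\infty$ into the same set. The diameters of these sets tend to zero, and so does $\mu(B_n\setminus B_\infty)$. Hence $\fm_n\to p_*(\mu|_{B_\infty})$ weakly, and the latter measure is absolutely continuous.

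Suppose $p(x)=p(x')$. By \eqref{sep} and induction, $p(\hat T^ix)=p(\hat T^ix')$ for all $i\ge0$. Fix $n$. By (S4), $\out_n(\hat T^ix)=\out_n(\hat T^ix')$ for all $i\ge0$. By (a), $B_\infty$ contains all the marks of the $n$-blocks of $x$ and $x'$. Looking at the first $i$ for which this common value is a letter, we see that $x$ and $x'$ are the same mark of the same letter. So they lie in the same atom of $\cP_n$. As $n$ is arbitrary, $x=x'$.
\end{proof}

\section{The $C^1$ diffeomorphism}\label{diffeo}

This section is purely geometric, apart from the final deduction of Theorem \ref{main}.

\begin{thm}\label{realize}
There are $\varepsilon_0>0$ and $t_0$, depending only on $d$, with the following property. For $\tau$ in a countable set, let $g_\tau$ be a transition of cost at most $m(\tau)$, let $K_\tau\subset\Omega$ be a nonempty subset of its domain with $g_\tau K_\tau\subset\Omega$, and let $t(\tau)\ge t_0$ be an integer. Assume \eqref{sep}. Assume also that $m(\tau)\le\varepsilon_0t(\tau)$, and that $m(\tau)/t(\tau)\to0$ as $t(\tau)\to\infty$.

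Then there are a compactly supported $C^1$ diffeomorphism $f$ of $\RR^d$ and a similarity $\iota$ such that, for $x\in K_\tau$,
\[
f^{t(\tau)}\iota(x)=\iota(g_\tau x),\qquad f^s\iota(x)\notin\iota(\Omega)\quad\text{for }0<s<t(\tau).
\]
\end{thm}

\subsection{Rearranging separated sets}
A finite family $(K_j)$ of nonempty subsets of $\RR^2\times\RR^{d-2}$ is \emph{$m$-separated} if the following holds. There is a family of closed subintervals of $[-2^m,2^m]$, with lengths and mutual distances at least $2^{-m}$. Each $K_j$ lies in a set $P_j\times J_j$, where $P_j\subset[-2^m,2^m]^2$ and $J_j$ is a product of $d-2$ intervals of this family. Finally, $\dist(P_j,P_l)\ge2^{-m}$ whenever $j\ne l$ and $J_j=J_l$.

\begin{lem}\label{sort}
Suppose that $(K_j)$ and $(g_jK_j)$ are $m$-separated, and $|g_j|\le m$ for all $j$. Then there is a diffeomorphism of length at most $Cm$ which agrees with $g_j$ on $K_j$ for every $j$.
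\end{lem}

\begin{proof}
Number the sets by $1\le j\le N$, where $N\le2^{Cm}$. Put $\eta=2^{-C_1m}$ and $r=2^{-C_2m}$, with $1\ll C_1\ll C_2$. Write points as $x=(y,z)$. We first find a diffeomorphism of length $O(m)$ which equals $x\mapsto(j,0,\dots,0)+rx$ on $K_j$. It is the composition of three steps, whose lengths are bounded by Lemma \ref{length}(iii).
\begin{enumerate}
\item In each coordinate of $z$, apply a diffeomorphism of $\RR$ which equals $s\mapsto l+rs$ on the $l$-th interval. On $K_j$ this gives $(y,\kappa_j+rz)$, where $\kappa_j\in\ZZ^{d-2}$ determines $J_j$.
\item For each $\kappa$ take a $C^1$ function $\varphi_\kappa(y)$, of $C^1$ norm at most $C\eta N2^m$, which equals $\eta j$ on $P_j$ whenever $\kappa_j=\kappa$. Let $\chi$ be a cutoff equal to $1$ on the ball of radius $\frac14$ and supported in the ball of radius $\frac12$. Add $\sum_\kappa\chi(z-\kappa)\varphi_\kappa(y)$ to the first coordinate of $z$. This map lies in $\cS$. Then multiply $y$ by $r$. On $K_j$ we now have $x\mapsto(0,h_j)+rx$, and the points $h_j\in\RR^{d-2}$ are $\eta$-separated.
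\item Add to $y_1$ a function of $z$ which equals $j$ within distance $\eta/4$ of $h_j$. Then subtract from $z$ a function of $y_1$ which equals $h_j$ on $[j-\frac14,j+\frac14]$.
\end{enumerate}
Do the same for the family $(g_jK_j)$, with the same $r$. It remains to send $(j,0,\dots,0)+rx$ to $(j,0,\dots,0)+rg_j(x)$ for $x\in K_j$.

By Lemma \ref{length}(ii), $g_j$ is a product of $N_0m$ maps $\id+\varphi$ with $|\varphi(0)|,\|D\varphi\|_\infty\le1/N_0$. The partial products keep $K_j$ in a ball of radius $C4^m<1/8r$. Conjugate the factors by $x\mapsto(j,0,\dots,0)+rx$, and cut them off between the radii $\frac18$ and $\frac14$ about $(j,0,\dots,0)$. For different $j$ the supports are disjoint, so we may apply the $l$-th factors for all $j$ simultaneously. If the constant $N_0$ is large, each of these $N_0m$ maps lies in $\cS$.
\end{proof}

\begin{lem}\label{slow}
Let $|\Gamma|\le m$, where $m\ge1$. Let $K$ and $\Gamma K$ lie in the closed unit ball, and let $L\ge5m$. Then $\Gamma$ is a product of $L$ maps $\id+\varphi$ with $|\varphi(0)|+\|D\varphi\|_\infty\le Cm/L$, whose partial products keep $K$ in that ball.
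\end{lem}

\begin{proof}
Let $D(x)=2^{-m-1}x$ and write $\Gamma=D^{-1}(D\Gamma D^{-1})D$. This is a product of at most $3m+2$ elements of $\cS\cup\cS^{-1}$. By Lemma \ref{length}(i) its partial products keep $K$ in the ball. Subdivide the factors by Lemma \ref{length}(ii), and add identity factors if necessary.
\end{proof}

\subsection{Proof of Theorem \ref{realize}}
We use a saddle whose derivative at the fixed point is the identity. A point of $K_\tau$ follows its stable axis for a time comparable to $t(\tau)$. It is then released, passes the saddle, and comes back along the unstable axis.

\medskip\noindent\textbf{The saddle.}
For real $s>0$ put $r_s=e^{-\sqrt s}$. Let $\theta$ be the odd function defined near $0$ by $\theta(r_s)=r_{s+1}$ and $\theta(0)=0$. It is $C^1$, and $\theta'(x)=1+O(1/|\log|x||)$. Put
\[
F(x_1,x_2,z)=\big(\theta(x_1),\theta^{-1}(x_2),z\big),\qquad c_s^+=(r_s,0,0),\qquad c_s^-=(0,r_s,0).
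\]
Then $F(c_s^\pm)=c^\pm_{s\pm1}$.

For large $L$, cut off $F-\id$ to obtain a compactly supported diffeomorphism $F_L$ which equals $F$ on the ball of radius $r_{L/4}$ and satisfies $\|DF_L-I\|_\infty\le CL^{-1/2}$. Grouping the iterates shows that
\begin{equation}\label{Flen}
|F_L^j|\le C\sqrt L\qquad(|j|\le32L).
\end{equation}

Fix a large integer $L_0$ and put
\[
L_i=2^iL_0,\qquad\rho_i=e^{-2\sqrt{L_i}},\qquad t_0=16L_0,\qquad\varkappa=1/4d .
\]
For $s\le2L_i+1$, the radius $\rho_i$ is much smaller than $r_s-r_{s+1}$. Put $N(\tau)=t(\tau)+2L_0-1$. We say that $\tau$ has \emph{class $i$} if $16L_i\le N(\tau)<32L_i$. Each class is finite, by \eqref{sep} and the compactness of $\Omega$. Let $M_i$ be the maximum of $\lceil\sqrt{L_i}\rceil$ and of the numbers $m(\tau)$ for $\tau$ of class $i$. Then $M_i/L_i\to0$. Moreover $\sup_iM_i/L_i$ is as small as we wish if $\varepsilon_0$ is small and $L_0$ is large.

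\medskip\noindent\textbf{Passing the saddle.}
Let $\tau$ have class $i$, and write $L=L_i$, $\rho=\rho_i$ and $N=N(\tau)$. For $x\in\Omega$ put
\[
E_\tau^-(x)=(r_{N-2L},\,r_{2L},\,\varkappa\rho,\dots,\varkappa\rho)+e^{-7\sqrt L}x,\qquad E^+_\tau=F^{-(N-4L)}\circ E_\tau^-\circ g_\tau .
\]
The first two coordinates of $E^-_\tau(x)$ have the form $r_{N-2L+\alpha}$ and $r_{2L+\beta}$ with $|\alpha|,|\beta|\le e^{-\sqrt L}$. This is because $|dr_s/ds|\ge e^{-5.7\sqrt L}$ for $L\le s\le32L$. So, for $x\in K_\tau$, the $F$-orbit from $E^+_\tau(x)$ to $E^-_\tau(g_\tau x)$ consists of points
\begin{equation}\label{transit}
(r_{s+\alpha},\ r_{N-s+\beta},\ z),\qquad2L\le s\le N-2L ,
\end{equation}
where all coordinates of $z$ are within $e^{-7\sqrt L}$ of $\varkappa\rho$. Since $N-2L\ge14L$, this orbit begins within distance $\rho$ of $c^+_{2L}$ and ends within distance $\rho$ of $c^-_{2L}$.

\medskip\noindent\textbf{The perturbations along the axes.}
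Keep the notation $L=L_i$ and $\rho=\rho_i$. We want the $L$ iterates which take $c_L^+$ to $c^+_{2L}$ to act, for $x\in K_\tau$, by
\begin{equation}\label{fw}
c^+_L+\varkappa\rho x\ \longmapsto\begin{cases}E^+_\tau(x),&\tau\text{ of class }i,\\c^+_{2L}+\varkappa\rho_{i+1}x,&\tau\text{ of class}>i.\end{cases}
\end{equation}
We want the $L$ iterates which take $c^-_{2L}$ to $c^-_L$ to act, for $x\in g_\tau K_\tau$, by
\begin{equation}\label{bw}
\left.\begin{array}{ll}E^-_\tau(x),&\tau\text{ of class }i\\[2pt]c^-_{2L}+\varkappa\rho_{i+1}x,&\tau\text{ of class}>i\end{array}\right\}\ \longmapsto\ c^-_L+\varkappa\rho x .
\end{equation}
Express both prescriptions in coordinates centred at the relevant point of the axis, with unit of length $\rho$. All the sets involved then lie in the unit ball.

Cut each $K_\tau$ of class $i$, and also the union of the $K_\tau$ of higher classes, according to the first $M_i$ digits of $z$. By \eqref{sep}, two resulting pieces with the same digits have planar projections at distance at least $2^{-M_i}$. So the pieces on the left of \eqref{fw} form a $CM_i$-separated family. On each piece the prescribed map has length at most $CM_i$, by \eqref{Flen} and Lemma \ref{length}.

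The images form a $CM_i$-separated family too. Indeed, $g_\tau$ translates cubes of level $M_i$ in $Z$ onto such cubes, and $F$ does not change $z$. Thus the $z$-coordinates of the images lie in two disjoint rescaled copies of the intervals of level $M_i$, one for class $i$ and one for the higher classes. The pieces of the higher classes are only rescaled. Now consider two pieces of class $i$ whose images lie over the same cube.
\begin{itemize}
\item If their values of $N(\tau)$ differ, \eqref{transit} shows that their second coordinates differ by at least $e^{-7\sqrt L}$.
\item If their values of $N(\tau)$ agree, the second inequality in \eqref{sep} separates their planar projections after $g_\tau$. The remaining maps are the same for both, and distort planar distances by at most $e^{C\sqrt L}$.
\end{itemize}
The same argument applies to \eqref{bw}, with the sets $g_\tau K_\tau$ in place of $K_\tau$.

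By Lemmas \ref{sort} and \ref{slow}, the prescription \eqref{fw} is realized by a product of maps $h_s$, $L\le s<2L$. These maps are $CM_i/L$-close to the identity in the sense of Lemma \ref{slow}, and they keep the sets in the unit ball. On the ball of radius $2\rho$ about $c^+_s$, the map
\[
c_s^++\rho x\mapsto c^+_{s+1}+\rho h_s(x)
\]
differs from $F$ by at most $C\rho M_i/L$, and its derivative differs from $DF$ by at most $CM_i/L$. Using a cutoff, modify $F_{L_0}$ inside this ball so that it equals this map on the concentric ball of radius $\rho$. The modification has $C^1$ size at most $CM_i/L$. Realize \eqref{bw} in the same way in the balls of radius $2\rho$ about $c^-_s$, $L<s\le2L$. Finally, make one more modification, so that the ball of radius $\rho_0$ about $c^-_{L_0}$ is translated onto the ball about $c^-_{L_0-1}$.

All these balls, for all $i$, are disjoint, and the $C^1$ sizes of the modifications tend to zero. So the resulting map $f_0$ is $C^1$. If $\varepsilon_0$ is small and $L_0$ is large, then $\|Df_0-I\|_\infty<\frac12$. Hence $f_0$ is a compactly supported diffeomorphism.

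The points \eqref{transit} with $s<N-2L$ lie in none of the balls. They miss the balls of index greater than $i$ because $|z|>2\rho_{i+1}$. They miss the other balls because their first coordinate is less than $r_{2L-1/2}$ and their second coordinate is less than $r_{2L+1/2}$. So $f_0=F$ at these points.

\medskip\noindent\textbf{Closing the loop.}
Put $\iota(x)=c^+_{L_0}+\varkappa\rho_0x$. Let $x\in K_\tau$, where $\tau$ has class $i$. By \eqref{fw}, \eqref{transit} and \eqref{bw}, after
\[
(2L_i-L_0)+(N(\tau)-4L_i)+(2L_i-L_0)+1=t(\tau)
\]
iterates of $f_0$ the point $\iota(x)$ arrives at $c^-_{L_0-1}+\varkappa\rho_0g_\tau(x)$. At the times $0<s<t(\tau)$ it lies in
\[
V=\{x_1\le r_{L_0+1/2},\ x_2\le r_{L_0-1/2}\},
\]
which is disjoint from $\iota(\Omega)$.

Join $c^-_{L_0-1}$ to $c^+_{L_0}$ by the two segments which meet at $(r_{L_0},r_{L_0-1},0)$. The $2\rho_0$-neighbourhood of this path misses $V$. So there is a smooth diffeomorphism $\Psi$, supported in that neighbourhood, which translates the ball of radius $\rho_0$ about $c^-_{L_0-1}$ onto the ball about $c^+_{L_0}$. The map $f=\Psi\circ f_0$ has the required properties. \qed

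\subsection{Proof of Theorem \ref{main}}
Take $q_0$ so large that $2q_0^{-4}\le\varepsilon_0$ and $k_0^2\ge t_0$. By Proposition \ref{step}(b) and Theorem \ref{induced}, the types with $K_\tau\ne\emptyset$ satisfy the assumptions of Theorem \ref{realize}. Let $f$ and $\iota$ be given by that theorem.

Since $T$ is conservative and ergodic, almost every point of $X$ can be written uniquely as $T^sx$, with $x\in B_\infty$ and $0\le s<t(\tau(x))$. Define
\[
\Phi(T^sx)=f^s\iota p(x).
\]
Then $\Phi T=f\Phi$. Suppose $f^s\iota p(x)=f^{s'}\iota p(x')$ with $s\ge s'$. Then $f^{s-s'}\iota p(x)\in\iota(\Omega)$, so $s=s'$. As $p$ is injective, $x=x'$. Thus $\Phi$ is a measurable injection, and it is an isomorphism from $(T,\mu)$ to $(f,\Phi_*\mu)$.

The measure $\mu_f=\Phi_*\mu$ is $\sigma$-finite and $f$-invariant. It is a countable sum of images, under the diffeomorphisms $f^s\iota$, of restrictions of $p_*(\mu|_{B_\infty})$. So it is absolutely continuous. Since $f$ has compact support, a coordinate chart transfers it to $M$. \qed

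\appendix
\section{Proof of Theorem \ref{fat}}

Put $\varepsilon=q^{-1/2}$, $r=q^{-3}$ and $\eta=5q^{-1}\log q$. Write $\nu_\psi=(\pi_\psi)_*P$. For a smooth vector field $\chi$ let
\[
I(\chi,\psi)=\int(\partial_1\chi^1-\partial_2\chi^2)\,d\nu_\psi .
\]

\begin{lem}\label{ruelle}
If $\psi\in\mathcal B_q$ is smooth, then $I(\psi,\psi)\ge-\eta$.
\end{lem}

\begin{proof}
The compact sets $\pi\{\omega_0=i\}$ are disjoint. So the map which equals $A_i$ near the $i$-th of them extends to a smooth map of the sphere, and the same is true of its inverse. On $\pi\Sigma$ this map is conjugate to the shift. Its derivative is $\operatorname{diag}(\lambda,\lambda^{-1})(I+D\psi)$.

This matrix preserves the cone $|v_2|\le\varepsilon|v_1|$. It multiplies the first coordinate of a vector in the cone by $\lambda(1+\partial_1\psi^1+O(\varepsilon^2))$. Its determinant is $1+\dv\psi+O(\varepsilon^2)$. Hence the Lyapunov exponents of $\nu_\psi$ are
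\[
\ell_+=\log\lambda+\int\partial_1\psi^1d\nu_\psi+O(\varepsilon^2),\qquad\ell_-=-\log\lambda+\int\partial_2\psi^2d\nu_\psi+O(\varepsilon^2).
\]
Ruelle's inequality \cite{Ru} states that the entropy of an ergodic measure of a $C^1$ map of a compact manifold is at most the sum of its positive exponents. Applied to the map and to its inverse, it gives $h(P)\le\ell_+$ and $h(P)\le-\ell_-$. Adding these inequalities,
\[
I(\psi,\psi)\ge2h(P)-2\log\lambda-C\varepsilon^2\ge-\eta.\qedhere
\]
\end{proof}

\begin{lem}\label{fan}
There is $\psi\in\mathcal B_q$ such that $|\int\dv\chi\,d\nu_\psi|\le\eta$ for all smooth $\chi\in\mathcal B_q$.
\end{lem}

\begin{proof}
The set $\mathcal B_q$ is convex, and it is compact for locally uniform convergence. By Lemma \ref{coding}, $I(\chi,\psi)$ is continuous in $\psi$. Suppose that the open sets $\{\psi:I(\chi,\psi)<-\eta\}$, with $\chi\in\mathcal B_q$ smooth, cover $\mathcal B_q$. Take a finite subcover, given by $\chi_1,\dots,\chi_N$, and a subordinate partition of unity $\alpha_1,\dots,\alpha_N$.

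By Brouwer's theorem, the map $\psi\mapsto\sum_j\alpha_j(\psi)\chi_j$ has a fixed point $\psi$ in the convex hull of the $\chi_j$. This $\psi$ is smooth, and
\[
I(\psi,\psi)=\sum_j\alpha_j(\psi)I(\chi_j,\psi)<-\eta ,
\]
contrary to Lemma \ref{ruelle}. So some $\psi$ satisfies $I(\chi,\psi)\ge-\eta$ for every smooth $\chi\in\mathcal B_q$. Apply this to $\pm(\chi^1,-\chi^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fat}]
Take $\psi$ from Lemma \ref{fan} and put $\nu=\nu_\psi$. For smooth compactly supported $\chi$,
\[
\Big|\int\dv\chi\,d\nu\Big|\le\eta\max\big(\|D\chi\|_\infty/\varepsilon,\ \|\chi\|_\infty/r\big).
\]
By the Hahn--Banach and Riesz theorems there are a matrix valued measure $E$ and a vector valued measure $V$ with
\[
\nabla\nu=\dv E+V,\qquad\|E\|\le C\eta/\varepsilon,\qquad\|V\|\le C\eta/r .
\]

Let $0<t\le r^2$. Let $\rho,E_t,V_t$ be the images of $\nu,E,V$ under the heat operator $e^{t\Delta}$, and put $\rho'=e^{r^2\Delta}\rho$. Then
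\[
\rho'-\rho=\int_0^{r^2}e^{s\Delta}\dv(\dv E_t+V_t)\,ds=:\mathcal T_1E_t+\mathcal T_2V_t .
\]
The operator $\mathcal T_2$ has norm at most $Cr$ on $L^1$, so $\|\mathcal T_2V_t\|_1\le C\eta$. The multipliers of $\mathcal T_1$ are $-(1-e^{-r^2|\xi|^2})\xi_i\xi_j/|\xi|^2$. Their derivatives of each order $l$ are $O(|\xi|^{-l})$, uniformly in $r$. By the Mikhlin--H\"ormander theorem \cite{Gr}, $\mathcal T_1$ is of weak type $(1,1)$. Thus
\[
\operatorname{area}\{|\mathcal T_1E_t|>s\}\le C\eta/\varepsilon s\qquad(s>0).
\]

We now use positivity, as in \cite{Al,DR}. Both $\rho$ and $\rho'$ are probability densities, so
\[
\|\rho'-\rho\|_1=2\int(\rho'-\rho)_+\le2\int\min(\rho',|\mathcal T_1E_t|)+C\eta .
\]
We have $\rho'\le Cr^{-2}$, and the mass of $\rho'$ outside the disc of radius $3$ is at most $Cr$. Hence the last integral is at most
\[
Cr+\int_0^{Cr^{-2}}\min(9\pi,\ C\eta/\varepsilon s)\,ds\le Cq^{-1/2}\log^2q .
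\]
Letting $t\to0$, we conclude that the density $\rho_0=e^{r^2\Delta}\nu$ satisfies
\[
\|\nu-\rho_0\|\le Cq^{-1/2}\log^2q .
\]

Since $\|\nabla\rho_0\|_1\le C/r$, the Poincar\'e inequality gives, for disjoint squares of side at most $r^2=q^{-6}$,
\[
\sum_Q\big\|\nu|_Q-\nu(Q)\U_Q\big\|\le2\|\nu-\rho_0\|+Cr^2\|\nabla\rho_0\|_1\le q^{-1/3}
\]
when $q$ is large.

Finally, $\|\nu-\rho_0\|<2$, so the absolutely continuous part of $\nu$ is not zero. The horseshoe map is a bijection of $\pi\Sigma$ which is bi-Lipschitz on each of finitely many pieces. Therefore it preserves this part. By ergodicity this part is all of $\nu$.
\end{proof}

\end{document}
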